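\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\OpN}[1]{|#1|_{\operatorname{op}}}
\newcommand{\ecc}{\operatorname{ecc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
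\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Strong Maximal Operators and the One-Parameter Exponent]{Strong Matrix Weighted Maximal Operators and the One-Parameter Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Christ-Goldberg maximal function over rectangles of eccentricity at most $E$ satisfies the sharp one-parameter bound $[W]_{\calA_p}^{p'}$ up to a power of $\log [W]_{\calA_p}+\log\log E$. This holds for all $p\in(1,\infty)$, all matrix sizes and any number of parameters. For the variant defined with reducing operators no restriction on the rectangles is needed. For the unrestricted scalar strong maximal function we obtain the exponent $p'+1$, up to logarithms, in any number of parameters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study how weighted norms of maximal operators over rectangles depend on the weight. Let $\R^n=\R^{n_1}\times\dots\times\R^{n_k}$. A \emph{rectangle} is a set $R=R_1\times\dots\times R_k$, where $R_i\subset\R^{n_i}$ is an axis-parallel cube, and its \emph{eccentricity} is $\ecc(R)=\max_{i,j}\ell(R_i)/\ell(R_j)$. A \emph{matrix weight} is a measurable function $W$ on $\R^n$ whose values are real symmetric positive definite $d\times d$ matrices. For $p\in(1,\infty)$ we write $W\in\calA_p$ if
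$$
[W]=[W]_{\calA_p}:=\sup_R\Big(\fint_R\Big(\fint_R\OpN{W(x)W(y)^{-1}}^{p'}\ud y\Big)^{p/p'}\ud x\Big)^{1/p}<\infty.
$$
This is the normalisation of Bownik, Cruz-Uribe \cite{BC}. If $d=1$ and $w=W^p$, then $[W]^p$ is the usual strong $A_p$ constant $[w]_{A_p}$, so that $[W]^{p'}=[w]_{A_p}^{1/(p-1)}$.

The \emph{strong Christ-Goldberg maximal function} of $f\colon\R^n\to\R^d$ is
\begin{equation}\label{eq:Ms}
M_W^sf(x):=\sup_{R\owns x}\fint_R|W(x)W(y)^{-1}f(y)|\ud y.
\end{equation}
With cubes in place of rectangles this is the operator $M_W$ of Christ, Goldberg \cite{CG} and Goldberg \cite{Goldberg}. It satisfies the sharp estimate
\begin{equation}\label{eq:IM}
\|M_Wf\|_{L^p}\le C(n,d,p)[W]^{p'}\|f\|_{L^p},
\end{equation}
which is due to Buckley \cite{Buckley} for $d=1$ and to Isralowitz, Moen \cite{IM} in general.

Vuorinen \cite{V} proved that $M_W^s$ is bounded for $k=2$, with the exponent $2p'$, by iterating a convex set-valued maximal operator. He noted that the optimal exponent was unknown even for scalars. Iteration costs one factor $[W]^{p'}$ for each parameter, and Luque, P\'erez, Rela \cite{LPR} had asked whether Buckley's estimate in fact holds for rectangles. There are two recent results for $d=1$ and $n_i=1$. Lerner \cite{Lerner} showed that for $k=p=2$ an extra factor $\sqrt{\log[W]}$ is necessary. Ombrosi, Rey \cite{OR} lowered the exponent $kp'$ to
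\begin{equation}\label{eq:OR}
kp'-\frac{\lfloor k/2\rfloor}{2(p-1)}.
\end{equation}

Our main theorem says that additional parameters cost no power of $[W]$ until the eccentricities become doubly exponentially large. Let $M_W^E$ be defined by \eqref{eq:Ms} using only the rectangles with $\ecc(R)\le E$. In the next three theorems $C=C(n,d,p)$.

\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$, $W\in\calA_p$ and $E\ge16$. Then
$$
\|M_W^Ef\|_{L^p}\le C[W]^{p'}\big(\log[W]+\log\log E\big)^C\|f\|_{L^p}.
$$
\end{thm}

The exponent $p'$ is optimal, and the logarithmic factor cannot be deleted; see Remark \ref{rem:sharp}. Summing over dyadic ranges of $\log\log E$ gives a formulation in which all rectangles are present:
$$
\Big\|\sup_{R\owns x}\frac{\fint_R|W(x)W(y)^{-1}f(y)|\ud y}{(\log\log(16\ecc(R)))^{C+1}}\Big\|_{L^p(\mathrm{d}x)}\lesssim[W]^{p'}\log^C(e[W])\|f\|_{L^p}.
$$

Let $\calW_R$ be a \emph{reducing operator} of $W$ on $R$, that is, a positive definite matrix with $|\calW_Rv|\sim_d(\fint_R|Wv|^p)^{1/p}$ for all $v\in\R^d$. For the auxiliary operator
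$$
M_W'f(x):=\sup_{R\owns x}\fint_R|\calW_RW(y)^{-1}f(y)|\ud y
$$
we find the optimal exponent with no restriction on the rectangles.

\begin{thm}\label{thm:aux}
Let $p\in(1,\infty)$ and $W\in\calA_p$. Then
$$
\|M_W'f\|_{L^p}\le C[W]^{p'}\log^C(e[W])\|f\|_{L^p}.
$$
\end{thm}

The bi-parameter $M_W'$ was shown to be bounded in Domelevo, Kakaroumpas, Petermichl, Soler i Gibert \cite{DKPS}. The usual argument by reverse H\"older inequalities gives the exponent $1+k/(p-1)$.

We do not remove the factor $\log\log E$ from Theorem \ref{thm:main}, and so we do not determine the optimal exponent of $M_W^s$ itself. For scalar weights we show that it lies in $[p',p'+1]$. The upper bound does not depend on $k$, and it is smaller than \eqref{eq:OR} for all $k\ge2$ and all $p$.

\begin{thm}\label{thm:scalar}
Let $d=1$, $p\in(1,\infty)$ and $W\in\calA_p$. Then
$$
\|M_W^sf\|_{L^p}\le C[W]^{p'+1}\log^C(e[W])\|f\|_{L^p}.
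$$
\end{thm}

All three results rest on Theorem \ref{thm:emb}, an embedding in which every rectangle carries its own $A_\infty$ weight. The $A_\infty$ condition controls overlaps only inside a single rectangle. We show that if many rectangles of a sparse family pass through a point, then inside one of them the intersections produce almost as many well separated rectangles. Pairwise intersections of planar antichains were used for a related purpose in \cite{OR}. We use intersections of $2k+1$ rectangles and count them with a random stopping rule.

Sparse domination by $L^1$ averages fails for the strong maximal function, see Barron, Conde-Alonso, Ou, Rey \cite{BCOR}. To prove Theorem \ref{thm:main} we instead cut the set of scales into boxes on which the dual weight grows at most polynomially. On such a box the parameters can be removed one at a time by a positive decomposition of Rademacher-Menshov type, at a logarithmic cost, and the factor $[W]$ appears only once. Jumps of norms are counted by the volumes of their unit balls, in the spirit of the use of determinants in Treil, Volberg \cite{TV}.

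\section{Definitions and Background}

Constants $c,C>0$ depend only on $n,d,p$, and $A\lesssim B$ means $A\le CB$. In each argument a number $L\ge2$ is fixed, and $A\lessapprox B$ means $A\le CL^CB$. We write $\av{h}_U=\fint_Uh$, and $|U|$ is the Lebesgue measure of $U$.

\subsection{Dyadic rectangles}\label{sec:dyadic}
Every rectangle is contained in a rectangle with comparable side lengths from one of $3^n$ product dyadic grids. By monotone convergence, translation and dilation we may therefore work in $X=[0,1)^n$. From now on \emph{rectangle} means a dyadic rectangle $U\subset X$ with $\ell(U_i)=2^{-s_i}$, where $0\le s_i\le m_*$. No estimate will depend on $m_*$.

We call $s=(s_1,\dots,s_k)$ the \emph{generation} of $U$, order generations coordinatewise, and let $\E_s$ be the averaging over the rectangles of generation $s$. A cube of generation $m_*$ in $\R^{n_i}$ is a \emph{leaf}. A function is \emph{simple} if it is constant on products of leaves. A \emph{line in direction $i$} is obtained by fixing all variables except $x_i\in\R^{n_i}$.

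Let $M$ be the maximal operator over rectangles and $M_i$ the dyadic maximal operator in $x_i$. Then $\|M\|_{L^q\to L^q}\le(q')^k$. We will use the one-parameter Carleson lemma: if $c_I\ge 0$ and $\sum_{I\subset I_0}c_I|I|\le B|I_0|$ for all dyadic cubes $I_0$, then for $\alpha_I\ge0$ and $q\ge1$
\begin{equation}\label{eq:carl}
\sum_Ic_I\alpha_I|I|\le B\int\sup_I\alpha_I1_I,\qquad\Big\|\sum_{I\subset\Omega}c_I1_I\Big\|_q\le qB|\Omega|^{1/q}.
\end{equation}

A family $\calS$ of rectangles is \emph{sparse} if its members have pairwise disjoint subsets of at least half their measure. Duality and the bound for $M$ give
\begin{equation}\label{eq:sparse}
\Big\|\sum_{S\in\calS}1_S\Big\|_q\le2q^k\Big(\sum_{S\in\calS}|S|\Big)^{1/q},\qquad q\ge1.
\end{equation}
For any numbers $\alpha_U\ge0$ there is a sparse family $\calS$ with
\begin{equation}\label{eq:CF}
\int\sup_U\alpha_U1_U\lesssim\sum_{S\in\calS}\alpha_S|S|.
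\end{equation}
This is the selection of C\'ordoba, Fefferman \cite{CF}. Go through the rectangles in order of decreasing $\alpha_U$, and keep $U$ if at most half of it is covered by those already kept. Then $\{\sup_U\alpha_U1_U>t\}\subset\{M1_{O_t}\ge1/2\}$, where $O_t=\bigcup\{S\in\calS\colon\alpha_S>t\}$.

\subsection{Scalar weights}
Let $N\ge1$ and $L=\log(10N)$. We write $\sigma\in A(N)$ if $\sigma>0$ and
$$
\av{\sigma}_U\le N\exp\av{\log\sigma}_U
$$
for dyadic rectangles $U\subset X$ of all sizes. By Jensen's inequality this is preserved when $\sigma$ is averaged over the cubes of a fixed generation in one variable. For $\sigma\in A(N)$, $b=\log\sigma$ and $\varepsilon=c/N$ we have
\begin{align}
\int_UM(\sigma1_U)&\lesssim N\sigma(U),\label{eq:FW}\\
\av{\sigma^{1+\varepsilon}}_U&\lesssim\av{\sigma}_U^{1+\varepsilon},\label{eq:RH}\\
\av{|b-\av{b}_U|}_U&\le2\log(1+N).\label{eq:bmo}
\end{align}
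The first estimate follows from $\av{\sigma}_V\le N\av{\sigma^{1/2}}_V^2$, and the third from Jensen's inequality applied to $(b-\av{b}_U)_+$. The second is the sharp dyadic reverse H\"older inequality \cite{HP,HPR}, applied in each parameter in turn.

Suppose that $\sigma$ is simple. If $U_i$ is not a leaf, let $r_i(U)=\max|\av{b}_{U'}-\av{b}_U|$, where $U'$ is obtained from $U$ by replacing $U_i$ with one of its children. If $U_i$ is a leaf, let $r_i(U)=0$. For a union $\Omega$ of rectangles define
$$
\Sigma_i^\Omega(x)=\sum_{I\owns x_i}\sup\{r_i(U)^2\colon x\in U\subset\Omega,\ U_i=I\},
$$
where an empty supremum is zero.

\begin{lem}\label{lem:square}
For $q\ge2$ we have $\|\Sigma_i^\Omega\|_q\lesssim q^{k+1}L^2|\Omega|^{1/q}$.
\end{lem}

\begin{proof}
For $x_i\in I$ let $U\owns x$ be the rectangle whose $i$th side is $I$ and whose other sides are leaves. Put $h_I(x)=r_i(U)$ if $U\subset\Omega$, and $h_I(x)=0$ in all other cases. Then $\Sigma_i^\Omega\le\sum_I(Mh_I)^2$. By \eqref{eq:bmo}, $b$ has dyadic BMO norm at most $CL$ on every line, so \eqref{eq:carl} gives $\|\sum_Ih_I^2\|_q\lesssim qL^2|\Omega|^{1/q}$. Iterating the Fefferman-Stein inequality \cite{FS} gives $\int(Mh)^2g\lesssim\int h^2M_k\cdots M_1g$ for $g\ge0$. The claim follows by duality.
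\end{proof}

\subsection{Matrix weights}\label{sec:matrix}
Let $W\in\calA_p$ and $N=[W]^{p'}\ge1$. For $a\in\R^d$ put
$$
\rho(y,a)=|W(y)^{-1}a|,\qquad\rho_U(a)=\av{\rho(\cdot,a)^{p'}}_U^{1/p'},\qquad\rho_s=(\E_s\rho^{p'})^{1/p'}.
$$
These are norms in $a$. Averages always act on $y$ with $a$ fixed. The function $\kappa_U(x)=\av{\OpN{W^{-1}W(x)}^{p'}}_U^{1/p'}$ satisfies
\begin{equation}\label{eq:kappa}
\av{\kappa_U^p}_U\le[W]^p,\qquad\rho_U(a)\le\kappa_U(x)\rho(x,a).
\end{equation}
Taking geometric means shows that $\rho(\cdot,a)^{p'}\in A(N)$ for $a\ne0$. It also shows that $\rho_U\le\exp(\E_t\log\kappa_U)\rho_t$. Hence, if $t$ is at least the generation of $U$, then
\begin{equation}\label{eq:logratio}
\fint_U\log\max_{a\neq0}\frac{\rho_U(a)}{\rho_t(y,a)}\ud y\le\log[W].
\end{equation}

By John's theorem there is a positive definite matrix $\calV_U$ such that $\rho_U(a)\le|\calV_Ua|\le\sqrt d\,\rho_U(a)$. The vectors $a_j=\calV_U^{-1}e_j$ satisfy
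\begin{equation}\label{eq:basis}
\rho_U(a_j)\le1,\qquad\rho(y,a)\le\sqrt d\,\rho_U(a)\sum_{j=1}^d\rho(y,a_j).
\end{equation}
We also recall that $\OpN{\calV_U\calW_U}\lesssim[W]$, see \cite[Section 6]{BC}.

\subsection{Volumes of unit balls}
For a norm $\varphi$ on $\R^d$ let $\Phi(\varphi)=\log|\{\varphi\le1\}|$. Clearly
\begin{equation}\label{eq:volup}
\Phi(\varphi)-\Phi(\bar\varphi)\le d\log\max(\bar\varphi/\varphi).
\end{equation}

\begin{lem}\label{lem:vol}
Let $\varphi$ be a random norm, let $r\in\{1,p'\}$, and suppose that $\bar\varphi=(\Ex\varphi^r)^{1/r}$ is finite. Put $\mu=\max(\varphi/\bar\varphi)$. For $0<\eta\le1$ and $A\ge2$ we have
$$
\eta^{d+2}\,\mathbf P(\mu>1+\eta)+A\,\mathbf P(\mu>A)\lesssim\Ex\Phi(\varphi)-\Phi(\bar\varphi).
$$
\end{lem}

\begin{proof}
Let $O=\{\bar\varphi\le1\}$ and $\psi(t)=t-1-\log t\ge0$. Polar coordinates give $|\{\varphi\le1\}|=\int_O(\bar\varphi/\varphi)^d$. By Jensen's inequality and $\Ex(\varphi/\bar\varphi)^r=1$,
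$$
\Ex\Phi(\varphi)-\Phi(\bar\varphi)\ge-d\,\Ex\fint_O\log(\varphi/\bar\varphi)=\frac dr\,\Ex\fint_O\psi\big((\varphi/\bar\varphi)^r\big).
$$
Choose $a_0$ with $\bar\varphi(a_0)=1$ and $\varphi(a_0)=\mu$. The set $(1-\theta)a_0+\theta O$ is contained in $O$ and has measure $\theta^d|O|$, and on it $\varphi\ge(1-2\theta)\mu$. Take $\theta=\eta/8$ for the first term and $\theta=1/8$ for the second.
\end{proof}

\section{Main Theorems}

\subsection{The auxiliary maximal operator}
In this subsection $N\ge1$ and $L=\log(10N)$. Our goal is the following estimate, in which the weights attached to different rectangles need not be related.

\begin{thm}\label{thm:emb}
Let $p\in(1,\infty)$. For every rectangle $U$ let $\sigma_U\in A(N)$ with $\av{\sigma_U}_U=1$. Then for $f\ge0$
$$
\int\sup_U1_U\av{f\sigma_U^{1/p'}}_U^p\lessapprox N\int f^p.
$$
\end{thm}

We begin with the random stopping rule. Let $\sigma\in A(N)$ be simple. Attach independent standard exponential random variables $\xi_{i,I}$ to the directions $i$ and the dyadic cubes $I\subset\R^{n_i}$. Given a rectangle $V$ and $z\in V$, start with $U=V$. For $i=1,\dots,k$ in turn, keep replacing $U_i$ with its child containing $z_i$ until $U_i$ is a leaf or $\xi_{i,U_i}\le4r_i(U)^2$. Call the result $\tau(V,z)$. For fixed $V$ these rectangles partition $V$. The same random variables are used for every $V$.

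\begin{lem}\label{lem:stop}
For every $V$ we have
\begin{equation}\label{eq:stopL2}
\Ex\int_V\av{\sigma}_{\tau(V,z)}^2\ud z\le2^kN^2\av{\sigma}_V^2|V|.
\end{equation}
Let $S$ be a rectangle and $1\le H\le e^{CL}$. Let $\calC$ be the set of all $U=\tau(V,z)$ with $V\subset S$ and $\av{\sigma}_U\le H\av{\sigma}_V$. Then for $Z\subset S$
\begin{equation}\label{eq:stopcount}
\Ex\sum_{U\in\calC}\sigma(U\cap Z)\lessapprox\Big(\int_SM(\sigma1_Z)\Big)^{1-1/L}\big(N\sigma(S)\big)^{1/L}.
\end{equation}
\end{lem}

\begin{proof}
Let $b=\log\sigma$. We claim that one stage multiplies the mean of $\exp(2\av{b}_U)$, taken over $z$ and $\xi$, by at most $2$. This follows by induction from the leaves upwards. With $r=r_i(U)$ we continue with probability $e^{-4r^2}$, and by Hoeffding's lemma the passage to the children multiplies the mean by at most $e^{2r^2}$. The induction closes because $1-e^{-4r^2}+2e^{-2r^2}\le2$. The stages use independent variables, so \eqref{eq:stopL2} follows from the definition of $A(N)$ and Jensen's inequality.

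For $t>0$ let $O_t=S\cap\{M(\sigma1_Z)>t\}$ and $\Omega_t=S\cap\{M(\sigma1_S)>t/H\}$. Suppose that $U\in\calC$ comes from $V$ and $\av{\sigma1_Z}_U>t$. Then $U\subset O_t$ and $V\subset\Omega_t$. For each $i$, either $U_i$ is a leaf, or $\xi_{i,U_i}\le4r_i(U')^2$ for a rectangle $U'$ with $U\subset U'\subset\Omega_t$ and $U'_i=U_i$. By independence, the expected number of such $U$ containing $x$ is at most $\prod_i(1+4\Sigma_i^{\Omega_t}(x))$. H\"older's inequality and Lemma \ref{lem:square} with $q=kL$ give
$$
\Ex\sum_{U\in\calC\colon\av{\sigma1_Z}_U>t}|U|\lessapprox|O_t|^{1-1/L}|\Omega_t|^{1/L}.
$$
Integrate in $t$, and use H\"older's inequality, \eqref{eq:FW} and $H^{1/L}\lesssim1$.
\end{proof}

A \emph{box} is a product $B=\prod_i[\underline B_i,\overline B_i]$ of intervals of integers. The next lemma will produce many separated intersections inside one rectangle.

\begin{lem}\label{lem:boxes}
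Let $\calB$ be a family of $\nu\ge1$ pairwise disjoint boxes in $\Z^k$. There exist $B^0\in\calB$ and at least $c\nu\log^{-C}(2\nu)$ subfamilies of $\calB$ with the following properties. Each of them contains $B^0$ and has at most $2k+1$ members. Any two of them can be labelled $\calF,\calF'$ so that for some $i$ and some $B'\in\calF'$
$$
\overline B_i<\underline B'_i\quad\text{for all }B\in\calF.
$$
\end{lem}

\begin{proof}
Only the order of the endpoints matters, so we may assume that they lie in $[1,2\nu]$. Losing a power of $\log(2\nu)$, we may assume that every $i$th side has cardinality in $(\ell_i/2,\ell_i]$ for some fixed integers $\ell_i$. Put $u(B)=(\lfloor\underline B_i/\ell_i\rfloor)_i$. By disjointness at most $4^k$ boxes have the same $u(B)$. Losing a constant, we may assume that $u$ is injective and constant modulo $2$. Then $u_i(B)<u_i(B')$ implies $\overline B_i<\underline B_i'$.

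Let $T$ be the image of $u$, and let $\vee$ denote the coordinatewise maximum. It suffices to find $u^0\in T$ for which $u^0\vee u^1\vee\dots\vee u^{2k}$ takes at least $c\nu\log^{-C}(2\nu)$ values as $u^1,\dots,u^{2k}$ range over $T$. We can then take one subfamily for each value.

For $J\subset\{1,\dots,k\}$ and $u\in T$, count the points of $T$ which agree with $u$ in the coordinates $J$. There are numbers $\phi_J$ and a set $T'\subset T$ with $\#T'\ge\theta\,\#T$, $\theta=c\log^{-C}(2\nu)$, such that this count lies in $[\phi_J,2\phi_J)$ for all $u\in T'$ and all $J$. The projection of $T'$ to the coordinates $J$ has at most $\#T/\phi_J$ points. Thus, for every partition $\calP$ of $\{1,\dots,k\}$,
$$
\#T'\le\prod_{J\in\calP}\frac{\#T}{\phi_J},\qquad\text{and hence}\qquad\prod_{J\in\calP}\frac{2\phi_J}{\#T'}\le\frac{(2/\theta)^k}{\#T'}.
$$
Choose $u^0,\dots,u^{2k}\in T'$ independently and uniformly, and let $v=u^1\vee\dots\vee u^{2k}$. Each coordinate of $v$ is attained by one of $u^1,\dots,u^{2k}$. Summing over the $(2k)^k$ possibilities, we see that $v$ takes any given value with probability at most $C\theta^{-k}/\#T'$. By symmetry, $u^0\le v$ fails with probability at most $k/(2k+1)<1/2$. Therefore, for some fixed $u^0$, the variable $v$ takes at least $c\theta^k\#T'$ values $v\ge u^0$.
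\end{proof}

\begin{lem}\label{lem:overlap}
Let $\calS$ be sparse, and for $S\in\calS$ let $\sigma_S\in A(N)$ be simple with $\av{\sigma_S}_S=1$. Let $e^{-CL}\le\delta<1$. There are sets $G_S\subset S$ and functions $\Gamma_S\ge0$ on $S$ such that
\begin{enumerate}
\item[(i)] $\sigma_S(S\setminus G_S)\lesssim\delta|S|$;
\item[(ii)] $\int_Z\Gamma_S\sigma_S\lessapprox\big(\int_SM(\sigma_S1_Z)\big)^{1-1/L}(N|S|)^{1/L}+\delta|S|$ for $Z\subset S$;
\item[(iii)] $\#\{S\colon z\in G_S,\ \Gamma_S(z)\le t\}\lessapprox t$ for all $z$ and $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: an ordering.} Let $q=2k(1+1/\varepsilon)$ with $\varepsilon$ from \eqref{eq:RH}, and write $h^*=M(h^q)^{1/q}$. With sufficiently large constants $C$, choose in this order
$$
K=(CNL)^k,\qquad H=N^2K^{4k+1}\delta^{-2},\qquad\Lambda=(CL)^k.
$$
Notice that $\log H\lesssim L$. We claim that $\calS$ has a linear order $\preceq$ such that the functions $h_S=\sum_{T\succeq S}1_T$ satisfy
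\begin{equation}\label{eq:order}
|S\cap\{h_S>\Lambda\}|\le H^{-k-1}|S|,\qquad\sigma_S(S\cap\{h_S^*>K\})\lesssim\delta|S|.
\end{equation}

Let $h$ be the sum of the indicators of a nonempty subfamily $\calS'$, and let $\Sigma=\int h$. By \eqref{eq:sparse}, the set $Y=\{h>Cr^k\}$ has measure at most $e^{-4r}\Sigma$ for $r\ge1$. The same holds for $Y=\{h^*>Cr^k\}$ if $r\ge2q$. In both cases
$$
\sum_{S\in\calS'}|S\cap Y|\le\|h\|_2|Y|^{1/2}\le2^{k+1}e^{-2r}\Sigma.
$$
Use $r=CL$ in the first case and $r=CNL$ in the second. Then some $S\in\calS'$ satisfies $|S\cap Y|\le e^{-r}|S|$ in both cases. Put this $S$ first and repeat with the remaining rectangles. Since \eqref{eq:RH} gives $\sigma_S(Y)\lesssim(|Y|/|S|)^{c/N}|S|$ for $Y\subset S$, we obtain \eqref{eq:order}.

\emph{Step 2: the sets $G_S$.} For $z\in T\in\calS$, start with $U=T$. For $i=1,\dots,k$ in turn, keep replacing $U_i$ with its child containing $z_i$ until $U_i$ is a leaf or $\av{\sigma_T}_U$ exceeds $H$ times its value at the beginning of stage $i$. If the latter happens, we call stage $i$ \emph{proper}. The resulting rectangles $\pi(T,z)$ partition $T$, and $\av{\sigma_T}_{\pi(T,z)}\le2^nH^k$.

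Let $Z_T^i$ be the set of $z\in T$ for which stage $i$ is proper. It is a union of rectangles $\pi(T,z)$, and it meets every line in direction $i$ in measure at most $|T_i|/H$. Define
$$
G_S=\big\{z\in S\colon h_S^*(z)\le K,\ \pi(S,z)\not\subset\{h_S>\Lambda\}\big\}.
$$
Then (i) follows from \eqref{eq:order}.

\emph{Step 3: the functions $\Gamma_S$.} For a rectangle $V$ let
$$
\calS_V=\{T\in\calS\colon\av{h_T^q}_V\le K^q\},\qquad g_V=\sum_{T\in\calS_V}1_T.
$$
The family $\calS_V$ is a final segment of $\calS$, so $\av{g_V^q}_V\le K^q$. If $G_T$ meets $V$, then $T\in\calS_V$. Put
$$
Z(V)=\bigcup_{i=1}^k\ \bigcup_{T\in\calS_V\colon T_i\subset V_i}Z_T^i\cap V.
$$
Each set in this union has measure at most $|T\cap V|/H$, and so $|Z(V)|\le kK|V|/H$.

Fix $S\in\calS$. Let $\calJ_S$ consist of the rectangles
$$
\pi(S,z)\cap\pi(T^1,z)\cap\dots\cap\pi(T^{2k},z),\qquad T^j\in\calS_S,\quad z\in S\cap T^1\cap\dots\cap T^{2k}.
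$$
A point $x$ lies in at most $g_S(x)^{2k}$ of them. By \eqref{eq:RH} and the choice of $q$,
\begin{equation}\label{eq:J}
\sum_{V\in\calJ_S}\sigma_S(V)\lesssim K^{2k}|S|.
\end{equation}
Let $\tau$ and $\calC$ be as in Lemma \ref{lem:stop} for $\sigma_S$, $S$ and $H$. Say that $V$ is \emph{bad at} $z\in V$ if
$$
\tau(V,z)\subset Z(V)\quad\text{or}\quad\av{\sigma_S}_{\tau(V,z)}>H\av{\sigma_S}_V.
$$
The set of such $z$ is a union of rectangles $\tau(V,z)$ and has measure at most $(kK+1)|V|/H$. By \eqref{eq:stopL2} and the Cauchy-Schwarz inequality, its expected $\sigma_S$-measure is at most $CN(K/H)^{1/2}\sigma_S(V)$. Define
$$
\Gamma_S(z)=\Ex\big(\#\{U\in\calC\colon z\in U\}+\#\{V\in\calJ_S\colon V\text{ is bad at }z\}\big).
$$
Now (ii) follows from \eqref{eq:stopcount}, \eqref{eq:J} and the choice of $H$.

\emph{Step 4: the overlap.} Fix $z$ and $t$, and let $\calT$ be the family in (iii), which we may assume to be nonempty. Its first member $T$ satisfies $h_T(z)\le K$, so $\#\calT\le K$. To $T\in\calT$ attach the box whose lower and upper corners are the generations of $T$ and $\pi(T,z)$. If the box of $T'$ meets the box of $T$, then $T'\supset\pi(T,z)$. As $z\in G_T$, this happens for at most $\Lambda$ rectangles $T'\succeq T$. Hence there are at least $2^{-k}\#\calT/\Lambda$ members of $\calT$ which have pairwise disjoint boxes and the same set of proper stages at $z$.

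Apply Lemma \ref{lem:boxes} to these boxes, and let $S$ correspond to $B^0$. Since $\log K\lesssim L$, we get $\gtrapprox\#\calT$ subfamilies $\calF$. Each gives a rectangle $V=\bigcap_{T\in\calF}\pi(T,z)\in\calJ_S$. Let $V,V'$ come from $\calF,\calF'$ as in the lemma. Then $T_i'\subsetneq V_i$ for some $i$ and some $T'\in\calF'$. In particular $V\ne V'$, and the $i$th side of $\pi(S,z)$ is not a leaf. Thus stage $i$ is proper for $S$, and hence for $T'$. Since $T'\in\calS_V$, we conclude that
$$
V\cap V'\subset V\cap\pi(T',z)\subset Z(V).
$$
So $\tau(V,z)=\tau(V',z)$ is possible only if $V$ is bad at $z$. For every outcome of the random variables, those of our rectangles which are not bad at $z$ therefore give distinct members of $\calC$ containing $z$. It follows that $t\ge\Gamma_S(z)\gtrapprox\#\calT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Averaging $f^p$ and the weights over products of leaves, we may assume that they are simple. By \eqref{eq:CF} it suffices to estimate $\sum_{S\in\calS}\av{f\sigma_S^{1/p'}}_S^p|S|$ for a sparse family $\calS$. We prove by induction on $j\ge1$ that the theorem holds when $p'\le j+1$.

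We first claim that if $Z\subset S$ and $\sigma_S(Z)=\eta|S|$, then
\begin{equation}\label{eq:boot}
\int_SM(\sigma_S1_Z)\lessapprox N\eta^{1-1/j}|S|.
\end{equation}
For $j=1$ this follows from \eqref{eq:FW}. For $j\ge2$, write $\sigma=\sigma_S$ and
$$
\av{\sigma1_Z}_U=\big\langle\sigma^{1/j'}1_Z\,(\sigma/\av{\sigma}_U)^{1/j}\big\rangle_U\,\av{\sigma}_U^{1/j},\qquad U\subset S.
$$
Then \eqref{eq:boot} follows from H\"older's inequality, \eqref{eq:FW} and the induction hypothesis with the exponent $j'$.

Apply Lemma \ref{lem:overlap} with $\delta=e^{-CL}$, where $C$ is chosen below. Let $Z=\{\Gamma_S>t\}$. If $\eta\ge\delta$, then $\eta^{-1/L}\lesssim1$, so (ii) and \eqref{eq:boot} give $t\eta\lessapprox N\eta^{1-1/j}$. Hence there is a number $1\le N'\lessapprox N$ such that
$$
\sigma_S(\{\Gamma_S>2^lN'\})\le\max(2^{-lj},\delta)|S|,\qquad l\ge0.
$$
Let $G_S^0=G_S\cap\{\Gamma_S\le N'\}$ and $G_S^l=G_S\cap\{2^{l-1}N'<\Gamma_S\le2^lN'\}$ for $1\le l\le\lceil\log_2(1/\delta)\rceil$. By H\"older's inequality and (iii),
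$$
\sum_S\av{f\sigma_S^{1/p'}1_{G_S^l}}_S^p|S|\lesssim2^{-lj(p-1)}\sum_S\int_{G_S^l}f^p\lessapprox2^{l(1-j(p-1))}N\int f^p.
$$
Here $j(p-1)\ge1$, and there are at most $CL$ values of $l$.

The remaining part $Y_S$ of $S$ satisfies $\sigma_S(Y_S)\lesssim\delta|S|$. By the Cauchy-Schwarz inequality and \eqref{eq:RH}, $\av{\sigma_S^{1+\varepsilon/2}1_{Y_S}}_S\lesssim\delta^{1/2}$. Define $r\in(1,p)$ by $r'=p'(1+\varepsilon/2)$. Then $(p/r)'\lesssim N$, and
$$
\sum_S\av{f\sigma_S^{1/p'}1_{Y_S}}_S^p|S|\lesssim\delta^{p/(2r')}\int M(f^r)^{p/r}\lesssim\delta^{p/(2r')}N^{kp}\int f^p.
$$
This is $\lesssim\int f^p$ if the constant in the definition of $\delta$ is large enough.
\end{proof}

Now let $W\in\calA_p$ and $N=[W]^{p'}$. For $f\ge0$ define
$$
\alpha_U=\alpha_U(f)=\max_{a\ne0}\frac{\av{f\rho(\cdot,a)}_U}{\rho_U(a)}.
$$
By \eqref{eq:basis} and $d$ applications of Theorem \ref{thm:emb},
\begin{equation}\label{eq:alpha}
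\int\sup_U\alpha_U^p1_U\lessapprox N\int f^p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
If $R\subset U$ and $|U|\lesssim|R|$, then $|\calW_Rv|\lesssim|\calW_Uv|$, so the reduction of Section \ref{sec:dyadic} applies. We have
$$
\av{|\calW_UW^{-1}f|}_U\le\sum_j\av{|f|\rho(\cdot,\calW_Ue_j)}_U\le d\OpN{\calV_U\calW_U}\alpha_U(|f|)\lesssim[W]\alpha_U(|f|).
$$
The claim follows from \eqref{eq:alpha}, because $[W]N^{1/p}=[W]^{p'}$.
\end{proof}

\subsection{Rectangles of bounded eccentricity}
In this subsection $N=[W]^{p'}$, $m\ge2$ is a power of two and $L=\log(10Nm)$. Fix a unit vector $e\in\R^d$. For a function $g(y,a)\ge0$ we write
$$
\|g\|_W=\Big(\int_Xg(x,W(x)e)^p\ud x\Big)^{1/p}.
$$
H\"older's inequality and \eqref{eq:kappa} show that for $h=h(y)\ge0$ and $s\le t$
\begin{equation}\label{eq:single}
\E_s(h\rho_t)\le(\E_sh^p)^{1/p}\rho_s,\qquad\|(\E_sh^p)^{1/p}\rho_s\|_W\le[W]\|h\|_p.
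\end{equation}
In the next two lemmas $B=\prod_iB_i$ is a box of generations with $\#B_i\le m$, and $t$ is its upper corner.

\begin{lem}\label{lem:restricted}
Let $Y$ be a union of rectangles of generation $t$, and let $e^{-CL}\le\theta\le1$. Then
$$
\Big\|\sup_{s\in B}1_{\{\E_s1_Y\ge\theta\}}\E_s(1_Y\rho_t)\Big\|_W\lessapprox[W]|Y|^{1/p}.
$$
\end{lem}

\begin{proof}
We prove the same estimate with some coordinates of $s$ frozen and $t$ unchanged, by induction on the number of free coordinates. If there are none, we use \eqref{eq:single}. Suppose that $s_i$ is free, and let $v_0=\min B_i$. Let $P_v$ be the averaging in $x_i$ over the cubes of generation $v$. Put
$$
\delta=\theta m^{-kp'},\qquad g=1_Y+\delta,\qquad\varphi=g\rho_t,\qquad\eta=1/L.
$$
For $v\in B_i\setminus\{v_0\}$ let $v^-=v-2^j$, where $2^j$ is the largest power of two dividing $v-v_0$. We say that $y$ is \emph{marked at} $v$ if one of the following holds:
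\begin{itemize}
\item $v=v_0$;
\item $P_v\varphi(y,a)>(1+\eta)P_{v^-}\varphi(y,a)$ for some $a$;
\item $P_vg(y)>(1+\eta)P_{v^-}g(y)$.
\end{itemize}
Let $\widetilde Y_v$ be the set of points which are marked at $v$ and satisfy $P_v1_Y\ge\delta$, and let $Y_v=Y\cap\widetilde Y_v$. Both sets are unions of rectangles of generation $t$. Also $P_v1_{\widetilde Y_v}=1_{\widetilde Y_v}$ and $|\widetilde Y_v|\le|Y|/\delta$.

We claim that
\begin{equation}\label{eq:Yv}
\sum_v|Y_v|\lessapprox|Y|.
\end{equation}
Fix a line in direction $i$ and a cube $I_0$ on it whose generation is in $B_i$. Since $\delta\le g\le2$, the estimates \eqref{eq:volup} and \eqref{eq:logratio} give
$$
\av{\Phi(\varphi)}_{I_0}-\Phi(\av{\varphi}_{I_0})\le d\log(2[W]/\delta)\lesssim L.
$$
For each $j$, apply Lemma \ref{lem:vol} with $r=1$ to the consecutive generations in $B_i\cap(v_0+2^j\Z)$ and sum the telescoping series. Do the same for the norms $g(y)|a|$. This shows that the marked cubes satisfy the Carleson condition with a constant $\lessapprox1$. By \eqref{eq:carl} and the weak $(1,1)$ inequality,
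$$
\sum_v|Y_v|=\sum_v\int_{\widetilde Y_v}P_v1_Y\lessapprox\int_{\{M_i1_Y\ge\delta\}}M_i1_Y\le\log(e/\delta)|Y|,
$$
which is \eqref{eq:Yv}.

Now let $R$ have generation $s$ and $\av{1_Y}_R\ge\theta$. The chain $s_i,s_i^-,s_i^{--},\dots,v_0$ has at most $\log_2m\le2L$ steps. For $v$ in the chain let $R^v\supset R$ be obtained by enlarging $R_i$ to generation $v$. For $y\in R$ let $v(y)$ be the first element of the chain at which $y$ is marked. It does not depend on $y_i\in R_i$. Since $(1+\eta)^{2L}\le8$, at the point $y$ we have
\begin{equation}\label{eq:chain}
P_{s_i}\varphi\le8P_{v(y)}\varphi,\qquad P_{s_i}g\le8P_{v(y)}g.
\end{equation}

Call $v$ \emph{dense} if $\av{1_{Y_v}}_{R^v}\ge\delta^2$. Call $y$ \emph{negligible} if $y\notin\widetilde Y_{v(y)}$ or $v(y)$ is not dense. In the first case $P_{s_i}1_Y(y)\le16\delta$ by \eqref{eq:chain}. If $v$ is not dense, then $\av{1_{\widetilde Y_v}}_R=\av{1_{\widetilde Y_v}}_{R^v}\le\delta$. So the negligible points of $Y$ have density at most $CL\delta$ in $R$. By H\"older's inequality their contribution to $\av{1_Y\rho_t}_R$ is at most $(CL\delta/\theta)^{1/p}\av{1_Y}_R^{1/p}\rho_R$. By \eqref{eq:chain}, the other points contribute at most
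$$
8\sum_{v\text{ dense}}\av{1_{\widetilde Y_v}P_v\varphi}_R=8\sum_{v\text{ dense}}\av{(1_{Y_v}+\delta1_{\widetilde Y_v})\rho_t}_{R^v}.
$$
The sum has at most $CL$ terms. Hence the supremum in the lemma is at most $CL$ times
\begin{multline*}
\sup_v\sup_{s\colon s_i=v}1_{\{\E_s1_{Y_v}\ge\delta^2\}}\E_s(1_{Y_v}\rho_t)\\
+\delta\sup_s\E_s(1_{\widetilde Y_{s_i}}\rho_t)+(\delta/\theta)^{1/p}\sup_s(\E_s1_Y)^{1/p}\rho_s.
\end{multline*}
We take $\|\cdot\|_W^p$ of each term. By the induction hypothesis and \eqref{eq:Yv}, the first gives $\lessapprox[W]^p\sum_v|Y_v|\lessapprox[W]^p|Y|$. By \eqref{eq:single}, the other two give at most $m^k(\delta^{p-1}+\delta/\theta)[W]^p|Y|\le2[W]^p|Y|$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $h\ge0$ be constant on the rectangles of generation $t$, and let $1\le A\le e^{CL}$. Then
$$
\Big\|\sup_{s\in B}\E_s\big(h\rho_t1_{\{\rho_t\le A\rho_s\}}\big)\Big\|_W\lessapprox[W]\|h\|_p.
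$$
\end{lem}

\begin{proof}
Put $\Theta=(Am^k)^{p'}$, $\theta=(\Theta m^k)^{-p}$ and $Y^j=\{2^{j-1}<h\le2^j\}$. Let $R$ have generation $s\in B$, and let $\lambda=\av{h^p}_R^{1/p}$. In the average over $R$, the set $\{h\le\lambda/\Theta\}$ contributes at most $\Theta^{-1}\lambda\rho_R$, and the set $\{h>\Theta\lambda\}$ at most $A\Theta^{1-p}\lambda\rho_R$. Both are at most $m^{-k}\lambda\rho_R$. The rest of $R$ is covered by at most $CL$ sets $Y^j$ with $2^j\le2\Theta\lambda$. Each of them with $\av{1_{Y^j}}_R<\theta$ contributes at most $2m^{-k}\lambda\rho_R$. So the supremum is at most $CL$ times
$$
\sup_j2^j\sup_{s\in B}1_{\{\E_s1_{Y^j}\ge\theta\}}\E_s(1_{Y^j}\rho_t)+m^{-k}\sum_{s\in B}(\E_sh^p)^{1/p}\rho_s.
$$
Bound $\sup_j$ by the $\ell^p$ sum, and use Lemma \ref{lem:restricted} and \eqref{eq:single}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $m\sim\log E$ so that, after the dyadic reduction, the coordinates of each relevant generation differ by at most $m/2$. Such a generation lies in a \emph{block} $[jm,(j+1)m)^k$ or in a block shifted by $m/2$ in all coordinates. The two cases are equivalent by dilation. We may take $m_*$ to be a multiple of $m$. Since $\OpN{W(x)W(y)^{-1}}\le\sum_l\rho(y,W(x)e_l)$, it suffices to show that for scalar $f\ge0$ and $F=f\rho$
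$$
\big\|\sup_s\E_sF\big\|_W\lessapprox[W]^{p'}\|f\|_p,
$$
where $s$ ranges over the blocks with $0\le j<m_*/m$.

\emph{Step 1: removing the cubes.} Define $r<p$ by $r'=p'(1+\varepsilon)$. Apply the Rubio de Francia algorithm to $f^r\in L^{p/r}$, using the maximal operator over the dyadic cubes of $X$. This increases $f$ and changes its norm by at most a constant factor. Thus we may assume that $f>0$ and $\av{f^r}_Q\lesssim Nf^r$ almost everywhere on each dyadic cube $Q$. By \eqref{eq:RH} and \eqref{eq:kappa},
$$
\av{F(\cdot,a)}_Q\lesssim\av{f^r}_Q^{1/r}\rho_Q(a)\lesssim N\kappa_Q(y)F(y,a),\qquad y\in Q.
$$
Hence $\av{\Phi(F)}_Q-\Phi(\av{F}_Q)\lesssim L$.

Let $F_j=\E_{(jm,\dots,jm)}F$. Let $D_j$ be the union of the cubes of generation $(j+1)m$ on which $F_{j+1}(\cdot,a)>2F_j(\cdot,a)$ for some $a$. By Lemma \ref{lem:vol} and telescoping, these cubes, taken over all $j$, satisfy the Carleson condition with constant $CL$. For $s$ in the $j$th block,
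$$
\E_sF\le2F_j+\E_s(1_{D_j}F).
$$
The term $\sup_jF_j$ is controlled by \eqref{eq:IM}. We turn to the second term.

\emph{Step 2: rectangles on which $\rho$ grows.} Let $A=Cm^{2k+1}$ with $C$ large. Suppose that $s\le s'$ lie in one block and differ at most in the coordinate $i$. Put
$$
Z(s,s')=\{y\colon\rho_{s'}(y,a)>A\rho_s(y,a)\text{ for some }a\}.
$$
By \eqref{eq:basis} and Chebyshev's inequality, on every line in direction $i$ this set occupies at most the fraction $CA^{-p'}$ of each cube of generation $s_i$. Let $J$ be a dyadic interval of integers with $\#J\le m$. Define $Z_{i,J}$ to be the union of these sets $Z(s,s')$ over the pairs with $s_i\in J$ and $s'_i=\max J$.

To every product $B$ of dyadic intervals contained in a block we attach a family $\calU_B$ of rectangles of a single generation. If $B$ is the whole $j$th block, then $\calU_B$ consists of the cubes forming $D_j$. Otherwise, call a direction $i$ \emph{short} if $\#B_i<m$. Let $\widehat B_i$ be the dyadic parent of $B_i$ if $i$ is short, and let $\widehat B_i=B_i$ if not. Then $\calU_B$ consists of the rectangles of generation $(\max\widehat B_i)_i$ which are contained in $Z_{i,\widehat B_i}$ for every short $i$. We claim that for every union $\Omega$ of rectangles
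\begin{equation}\label{eq:packing}
\sum_B\ \sum_{U\in\calU_B\colon U\subset\Omega}|U|\lessapprox|\Omega|.
\end{equation}
The whole blocks were treated in Step 1, so we consider the other boxes.

First restrict the sum to one block, and fix the numbers $\#B_i$. There are at most $CL^k$ choices of these numbers. Let $i$ be short. On a line in direction $i$, consider the cubes of generation $\max J$ forming $Z_{i,J}$, for all $J$ in our block with $\#J=2\#B_i$. They satisfy the Carleson condition with constant $2$. Indeed, inside a cube $I_0$ the first relevant $J$ contributes at most $|I_0|$, and the later ones together at most $Cm^{k+1}A^{-p'}|I_0|$. Let $\nu_i(y)$ be the number of these cubes, on the line through $y$, which contain $y$ and lie in $\Omega$. By \eqref{eq:carl}, $\int\nu_i^k\lesssim|\Omega|$. The number of pairs $(B,U)$ with $y\in U\subset\Omega$ is at most
$$
2^k\prod_{i\text{ short}}\nu_i(y)\le2^k\sum_{i\text{ short}}\nu_i(y)^k.
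$$
This proves \eqref{eq:packing} for a single block.

Now let $\Omega_j$ be the union of the cubes of generation $jm$ contained in $\Omega$. A rectangle $U\subset\Omega$ with generation in the $j$th block lies either in $\Omega_{j+1}\setminus\Omega_j$ or in $\Omega_j$. The sets $\Omega_{j+1}\setminus\Omega_j$ are disjoint, so the estimate for a single block handles the first case.

For the second case write $\Phi_j=\Phi(\rho_{(jm,\dots,jm)})$. By Lemma \ref{lem:vol} with $r=p'$, the integral $\int_{\Omega_j}\Phi(\rho_s)$ increases with $s\ge(jm,\dots,jm)$, and for $s,s'$ in the $j$th block
$$
A|Z(s,s')\cap\Omega_j|\lesssim\int_{\Omega_j}\big(\Phi(\rho_{s'})-\Phi(\rho_s)\big)\le\int_{\Omega_j}(\Phi_{j+1}-\Phi_j).
$$
A block has at most $(2m)^k$ boxes $B$ and $km^{k+1}$ pairs $(s,s')$. So the second case contributes at most $C\sum_j\int_{\Omega_j}(\Phi_{j+1}-\Phi_j)$. This sum telescopes on every maximal cube of $\Omega$ whose generation is a multiple of $m$. By \eqref{eq:volup} and \eqref{eq:logratio} it is at most $CL|\Omega|$, and \eqref{eq:packing} follows.

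Applying \eqref{eq:packing} to the level sets of $\sup_U\alpha_U1_U$ and using \eqref{eq:alpha}, we get
\begin{equation}\label{eq:total}
\sum_B\sum_{U\in\calU_B}\alpha_U^p|U|\lessapprox N\|f\|_p^p.
\end{equation}

\emph{Step 3: the decomposition.} Let $t(B)$ be the upper corner of $B$, and let $G_B=\bigcup\calU_B$. Fix $s$ in the $j$th block, $a\ne0$ and $y\in D_j$. We construct a box $B\owns s$ with
\begin{equation}\label{eq:choice}
y\in G_B,\qquad\rho_{t(B)}(y,a)\le A^k\rho_s(y,a).
\end{equation}
Start with $t=s$ and treat $i=1,\dots,k$ in turn. Go through the dyadic intervals $J\owns s_i$ with $\#J\le m$ in increasing order. Stop at the first $J$ for which replacing $t_i$ by $\max J$ multiplies $\rho_t(y,a)$ by more than $A$, and let $B_i$ be the preceding interval. If there is no such $J$, let $B_i$ be the last interval. Then set $t_i=\max B_i$.

The inequality in \eqref{eq:choice} is clear. If $i$ is short, the inequality which stopped us holds on the whole rectangle of generation $(\max\widehat B_l)_l$ containing $y$. Thus this rectangle belongs to $\calU_B$. If no direction is short, then $G_B=D_j\owns y$. This proves \eqref{eq:choice}.

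Define $h_B\ge0$ by $h_B^p=\E_{t(B)}\sum_{U\in\calU_B}\alpha_U^p1_U$. The generation of $\calU_B$ is at least $t(B)$, so the definition of $\alpha_U$ and \eqref{eq:single} give $\E_{t(B)}(1_{G_B}F)\le h_B\rho_{t(B)}$. By \eqref{eq:choice},
$$
\E_s(1_{D_j}F)\le\sum_{B\owns s}\E_s\big(h_B\rho_{t(B)}1_{\{\rho_{t(B)}\le A^k\rho_s\}}\big).
$$
The sum has at most $CL^k$ terms. Lemma \ref{lem:flat} and \eqref{eq:total} now give
$$
\Big\|\sup_j\sup_{s\text{ in the }j\text{th block}}\E_s(1_{D_j}F)\Big\|_W^p\lessapprox[W]^p\sum_B\|h_B\|_p^p\lessapprox[W]^pN\|f\|_p^p.
$$
Since $[W]N^{1/p}=[W]^{p'}$ and $L\sim\log[W]+\log\log E$, the proof is complete.
\end{proof}

\subsection{Scalar weights and all rectangles}
Let $d=1$, $N=[W]^{p'}$ and $L=\log(10N)$. Let $\sigma\in A(N)$ be the simple weight obtained by averaging $W^{-p'}$, and let $b=\log\sigma$. Theorem \ref{thm:scalar} will follow from \eqref{eq:alpha} and the next lemma.

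\begin{lem}\label{lem:geo}
If $\Omega$ is a union of rectangles, then
$$
\int\sup_{R\subset\Omega}1_Re^{(p-1)\av{b}_R}\,W^p\lessapprox[W]^p|\Omega|.
$$
\end{lem}

\begin{proof}
Order the rectangles $R\subset\Omega$ by decreasing $\av{b}_R$, and let $Y_R$ be the part of $R$ not covered by earlier ones. Let $\calT_R$ consist of the rectangles $U\subset R$ which meet $Y_R$. The families $\calT_R$ are pairwise disjoint. If $U\in\calT_R$ and $U\subset U'\subset R$, then $U'\in\calT_R$.

To avoid treating leaves separately, put $\beta=b+2\sum_i\epsilon_i(x_i)$, where $\epsilon_i$ equals $1$ on half of the children of each leaf and $-1$ on the others. Then $\av{\beta}_U=\av{b}_U$ for our rectangles $U$. Partition $R$ in $k$ stages. At stage $j$, given a rectangle $V$ from the previous stage and a cube $I\subset V_j=R_j$, let $g_0(I)$ be the change in $\av{\beta}_V$ when $V_j$ is replaced by $I$. Split $V_j$ into the maximal cubes having a child on which $|g_0|>1$. These \emph{stopping cubes} have generation at most $m_*$ and cover $V_j$. On them and on their ancestors $|g_0|\le1$.

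The final rectangles $P$ satisfy $\av{b}_P\ge\av{b}_R-k$. Since $\av{W^p}_P\le[W]^pe^{(1-p)\av{b}_P}$, it suffices to prove
\begin{equation}\label{eq:cells}
\sum_R\ \sum_{P\in\calT_R\text{ final}}|P|\lessapprox|\Omega|.
\end{equation}

Fix $R$. A \emph{$j$-term} is a function $G(U)=\prod_lg_l(U)^2$ with at most $k-j+1$ factors of the form
$$
g_l(U)=\Big\langle\beta\prod_{i\in J_l}h_{l,U_i}\Big\rangle_{V_l}.
$$
Here the nonempty sets $J_l$ have union $\{j,\dots,k\}$, and $h_{l,U_i}$ is a $\pm1$-valued Haar function of a fixed type on $U_i$. The rectangle $V_l$ is obtained from $U$ by replacing the sides in a fixed subset of $\{j,\dots,k\}\setminus J_l$ with those of $R$. The number of $j$-terms is bounded. Each $g_l$ is a martingale in $U_i$ for $i<j$. We show by downward induction on $j$ that
\begin{equation}\label{eq:terms}
\sum_{P\in\calT_R\text{ final}}|P|\lesssim\sum_{j\text{-terms }G}\ \sum_UG(U)|U|,
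\end{equation}
where $U$ ranges over the members of $\calT_R$ whose first $j-1$ sides are produced by the first $j-1$ stages. For $j=k+1$ this is trivial, with $G=1$.

Assume \eqref{eq:terms} for $j+1$. Fix a $(j+1)$-term $G=\prod_{l\ge1}g_l^2$ and all sides of $U$ except $I=U_j$. Let $\calQ$ be the set of stopping cubes $I$ for which $U\in\calT_R$. Let $\widehat\calQ$ consist of these cubes and their ancestors in $R_j$. Write $\nabla g(I)=\max|g(I')-g(I)|$, the maximum being over the children $I'$ of $I$. On $\calQ$ we have $G\le2g_0^2G+2(\nabla g_0)^2G$.

The function $g_0^2G$ is nonnegative and vanishes at $R_j$. By telescoping,
$$
\sum_{I\in\calQ}(g_0^2G)(I)|I|\le\sum_{I\in\widehat\calQ\setminus\calQ}\ \sum_{I'\text{ child of }I}\big((g_0^2G)(I')-(g_0^2G)(I)\big)|I'|.
$$
Expand the differences in the increments of the $g_l$. The first order terms cancel, because the $g_l$ are martingales. Applying $2|xy|\le x^2+y^2$ to the others gives
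$$
\sum_{I\in\calQ}G(I)|I|\lesssim\sum_{I\in\widehat\calQ}|I|\sum_{\Lambda\ne\emptyset}\ \prod_{l\in\Lambda}\nabla g_l(I)^2\prod_{l\notin\Lambda}g_l(I)^2,
$$
where $\Lambda$ ranges over sets of indices $l\ge0$. If $0\notin\Lambda$, use $g_0^2\le1$. Bound each $\nabla g_l$ by a sum of absolute values of Haar coefficients. The result is a sum of $j$-terms evaluated on members of $\calT_R$. This proves \eqref{eq:terms}.

It remains to sum the $1$-terms. Let $\Delta_I^i$ be the martingale difference on $I$ in the variable $x_i$, and let $\Delta_{U_J}=\prod_{i\in J}\Delta^i_{U_i}$. For $J\ne\emptyset$ and $i=\min J$, define $\beta^J$ on each line in direction $i$ as the sum of $\Delta^i_I\beta$ over the cubes $I$ of that line which lie in $\Omega$. By \eqref{eq:bmo} and the John-Nirenberg inequality, $\|\beta^J\|_{2q}\lesssim L|\Omega|^{1/(2q)}$ for $1\le q\le k$. If $V\subset\Omega$, then $\Delta_{V_J}\beta=\Delta_{V_J}\beta^J$ on $V$. Thus every factor of a $1$-term satisfies
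$$
|g_l(U)|\le\inf_UM(\Delta_{U_J}\beta^J),\qquad\emptyset\ne J\subset J_l.
$$
By \eqref{eq:bmo} it also satisfies $|g_l(U)|\lesssim L$. Assign each direction to one of the sets $J_l$ containing it. Since the families $\calT_R$ are disjoint, the left side of \eqref{eq:cells} is
$$
\lessapprox\sum_\calP\int\prod_{J\in\calP}\sum_{U_J}M(\Delta_{U_J}\beta^J)^2,
$$
where $\calP$ ranges over the partitions of $\{1,\dots,k\}$. Let $q=\#\calP$. By the vector-valued maximal inequality \cite{FS} and the square function estimate, each factor has $L^q$ norm at most $C\|\beta^J\|_{2q}^2\lesssim L^2|\Omega|^{1/q}$. H\"older's inequality gives \eqref{eq:cells}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Let $f\ge0$. We have
$$
\av{W^{-1}f}_R^p=\alpha_R^p\av{\sigma}_R^{p-1}\le[W]^p\alpha_R^pe^{(p-1)\av{b}_R}.
$$
The rectangles with $2^j<\alpha_R\le2^{j+1}$ lie in $O_j=\{\sup_U\alpha_U1_U>2^j\}$. By Lemma \ref{lem:geo} and \eqref{eq:alpha},
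$$
\int M(W^{-1}f)^pW^p\lessapprox[W]^{2p}\sum_j2^{jp}|O_j|\lessapprox[W]^{2p}N\int f^p.
$$
Finally, $[W]^2N^{1/p}=[W]^{p'+1}$.
\end{proof}

\begin{rem}\label{rem:sharp}
The exponent $p'$ in Theorems \ref{thm:main} and \ref{thm:aux} cannot be lowered, by Buckley's example \cite{Buckley}. Let $t$ be the first real coordinate of $x$, and for small $\delta>0$ take
$$
W(x)=|t|^{(1-\delta)/p'}I,\qquad f(x)=|t|^{-(1-\delta)/p}1_{[0,1]^n}(x)e_1.
$$
Then $[W]^{p'}\sim\delta^{-1}$. Cubes touching the hyperplane $t=0$ show that both maximal functions are at least $c\delta^{-1}|f|$.

The lower bound $[W]^2\sqrt{\log[W]}$ of \cite{Lerner} uses only rectangles with $\log\ecc(R)\lesssim[W]^2$. Hence the logarithmic factor in Theorem \ref{thm:main} cannot be deleted when $k=p=2$. In the other direction, Theorem \ref{thm:main} shows that an example with norm $[W]^{p'+\eta}$, for a fixed $\eta>0$ and large $[W]$, would need rectangles of eccentricity at least $\exp\exp([W]^{c\eta})$.
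\end{rem}

\end{document}
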